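\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[The Ekman spiral on the half space]
{Stability of the Ekman spiral up to the linear threshold
and sharp decay on the half space}
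\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ekman spiral on the half space is asymptotically stable in
$L^2$ at every Reynolds number at which it has no growing or neutral normal
mode. The result covers all Leray solutions of small energy, and Leray
solutions of any size below the energy threshold. Integrable perturbations
decay like $t^{-3/4}$. We identify their asymptotic profile, an inertial wave
radiated by the wall, and show that the rate is attained for an open dense set
of data. It is attained even by smooth compactly supported data, for which the
rate would be $t^{-5/4}$ without the wall or without the rotation.
\end{abstract}

\maketitle

{\small\noindent{\bf AMS Subject Classifications:} 35Q30; 35B35; 35B40; 76E07; 76U05}

\section{Introduction}

This paper concerns a viscous rotating fluid above a rigid plane,
\begin{equation}\label{NSC}
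\left\{
\begin{array}{ll}
\p_t v-\Delta v+Jv+v\cdot\na v+\na \pi=0,\quad \dv v=0, & x\in\Om,\ t>0,\\
v=0, & x\in\p\Om,\ t>0.
\end{array}\right.
\end{equation}
Here $\Om=\{x=(x_h,z):x_h\in\R^2,\ z>0\}$ and $Jv=e_3\times v$. The units are
chosen so that the viscosity and the Coriolis parameter equal one. For each
$R\ge0$ the system has the steady solution
\[
U=Re_1+V(z),\qquad V_1+iV_2=-R\,e^{-(1+i)z/\sqrt2},\qquad V_3=0,\qquad \pi=-Rx_2 .
\]
This is the Ekman spiral, the basic model for the boundary layers at the bottom
of the atmosphere and of the ocean. Its usual Reynolds number is $\sqrt2R$.
Computations place the limit of the energy method near $\sqrt2R=18$ \cite{DD}
and the onset of linear instability near $\sqrt2R=55$ \cite{Li}. One expects
nonlinear stability all the way up to the second threshold.

On the unstable side, Desjardins and Grenier \cite{DG} and Fischer and Saal
\cite{FS} showed that a growing normal mode leads to nonlinear instability, in
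$L^\infty$ and in $L^2$ respectively. On the stable side, Hess, Hieber, Mahalov
and Saal \cite{HHMS} proved $L^2$ stability on the half space for small
Reynolds numbers, and expressed the decay of the perturbation through that of
the linearized flow. See \cite{Ko} for stratified fluids and \cite{GSa} for
classes of non-decaying perturbations. Rousset \cite{Ro} and Masmoudi and
Rousset \cite{MR} replaced smallness by a spectral condition in a different
problem, the limit of vanishing Ekman number between two plates.

Sharp decay rates are known when either the wall or the rotation is absent. For
localized data the $L^2$ rate is $t^{-5/4}$, both for the Navier--Stokes
equations on the half space \cite{FM} and for rotating flows on $\R^3$
\cite{ET,FLX}. To our knowledge, when both are present the optimal rate was
unknown even for $R=0$, and so was asymptotic stability on $\Om$ beyond the
range of the energy method. The linearized operator has no spectral gap, and
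its spectrum contains the whole segment $[-i,i]$ of inertial frequencies.

We work in the frame of the flow at infinity. The perturbation
$u(t,x)=(v-U)(t,x+Rte_1)$ solves
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\p_t u-\Delta u+Ju+V\cdot\na u+u_3V'+\na p=-u\cdot\na u,\quad \dv u=0, & x\in\Om,\ t>0,\\
u|_{z=0}=0,\qquad u|_{t=0}=u_0 .
\end{array}\right.
\end{equation}
A \emph{Leray solution} of \eqref{P} is a weak solution
$u\in C_w([0,\infty);L^2_\sigma)\cap L^2_{loc}([0,\infty);H^1_{0,\sigma})$ with
\begin{equation}\label{SEI}
\|u(t)\|^2+2\int_s^t\|\na u\|^2d\tau\le\|u(s)\|^2-2\int_s^t(u_3V',u)\,d\tau
\quad\text{for all }t\ge s,
\end{equation}
for $s=0$ and for almost every $s>0$. We call such $s$ \emph{admissible}. Our
only assumption on $R$ is spectral stability:
\begin{itemize}
\item[(S)] The linearization of \eqref{P} has no solution
$u=e^{\lam t+i\eta\cdot x_h}w(z)$ with $\re\lam\ge0$, $\eta\in\R^2\setminus\{0\}$
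and $0\ne w\in H^2\cap H_0^1(\R_+)$.
\end{itemize}
The energy threshold $R_E$ is the largest number such that
$-(u_3V',u)\le (R/R_E)\|\na u\|^2$ on $H^1_{0,\sigma}$. It does not depend on
$R$. Since $\|\p_zu_3\|\le\|\na_hu_h\|$, we have
\begin{equation}\label{hardy}
\int_{\R^2}|u_3||u_h|\,dx_h\le z\|\p_zu_3\|\|\p_zu_h\|\le\frac{z}{2\sqrt2}\|\na u\|^2 .
\end{equation}
Together with $\int_0^\infty z|V'|dz=2R$, this gives $R_E\ge\sqrt2$.

\begin{theorem}\label{T1}
Assume {\rm(S)}. There are $\varepsilon\in(0,\infty]$ and $K\geq1$, depending
only on $R$, with the following property. If $u_0\in L^2_\sigma$ and
$\|u_0\|<\varepsilon$, then \eqref{P} has a Leray solution, and every Leray
solution satisfies
\[
\|u(t)\|^2+\int_0^t\|\na u\|^2d\tau\le K\|u_0\|^2,\qquad \lim_{t\to\infty}\|u(t)\|=0 .
\]
If in addition $u_0\in L^q(\Om)$ with $1\le q<2$, then
\[
\|u(t)\|\le C(R,q,u_0)\,(1+t)^{-\frac32(\frac1q-\frac12)} .
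\]
For $R<R_E$, condition {\rm(S)} holds and one can take $\varepsilon=\infty$.
\end{theorem}

To describe the profile, let $\xi=(\eta,\zeta)\in\R^2\times\R$ with
$k=|\eta|>0$, and set
\[
e=\frac{(\eta,0)}k=(\cos\vartheta,\sin\vartheta,0),\quad
\om=\frac{\zeta}{|\xi|},\quad \mu=\frac k{|\xi|},\quad \Lam=|\xi|^2+i\om,
\]
\[
c=Je+i\om e,\qquad \Phi_\xi(z)=c\cos\zeta z+\mu\sin(\zeta z)\,e_3 .
\]
Then $e^{-t\Lam+i\eta\cdot x_h}\Phi_\xi(z)$ is an inertial wave. It solves the
Stokes--Coriolis system with the \emph{free-slip} condition at $z=0$. Write
$f^c=f_1+if_2$ and $\sigma=\sigma(\lam)=\sqrt{\lam+i}$ (principal branch). For
$\re\lam\ge0$ define
\begin{equation}\label{D}
D(\lam)=\int_\Om e^{-\sigma z}u_0^c\,dx
-\int_0^\infty\!\!\int_\Om e^{-\lam s-\sigma z}(u\cdot\na u)^c\,dx\,ds .
\end{equation}

\begin{theorem}\label{T2}
In Theorem \ref{T1}, let $q=1$. Then $u\cdot\na u\in L^1((0,\infty)\times\Om)$,
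and the following hold.

{\rm(i)} As $t\to\infty$, $\|u(t)-W(t)\|=o(t^{-3/4})$, where
\begin{align}
W(t,x)&=\frac1{4\pi^3}\int_{\R^3}a(\xi)\,e^{-t\Lam+i\eta\cdot x_h}\Phi_\xi(z)\,d\xi,\notag\\
a(\xi)&=\frac i2\Big[(1+\om)e^{-i\vartheta}D(-i\om)-(1-\om)e^{i\vartheta}\,\ov{D(i\om)}\Big].\label{a}
\end{align}
In particular
\begin{equation}\label{lim}
\lim_{t\to\infty}t^{3/2}\|u(t)\|^2=\frac1{2(8\pi)^{3/2}}\int_{-1}^1(1+\om)^2|D(-i\om)|^2d\om .
\end{equation}

{\rm(ii)} The limit \eqref{lim} is positive unless $D$ vanishes on the whole
half plane. It is positive whenever
\begin{equation}\label{crit}
\sup_{\lam>0}\Big|\sigma\int_\Om e^{-\sigma z}u_0^c\,dx\Big|>K\|u_0\|^2 .
\end{equation}
Condition \eqref{crit} defines an open dense subset of $L^1\cap L^2_\sigma$. It
holds for all small nonzero multiples of any field in $L^1\cap L^2_\sigma$ for
which $\int_{\R^2}u_{0,h}\,dx_h$ is not zero for almost every $z$.
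\end{theorem}

\begin{remark}
Theorem \ref{T1} applies to every $R$ below the first value at which {\rm(S)}
fails, and by \cite{DG,FS} growing modes cannot be allowed. We do not treat
neutral modes, and we do not prove that the set of $R$ satisfying {\rm(S)} is an
interval. The numerical values quoted above play no role in the proofs.
\end{remark}

\begin{remark}
The last assertion of Theorem \ref{T2} covers data in $C_c^\infty(\Om)$, and it
covers $R=0$. So the wall and the rotation together slow the decay from
$t^{-5/4}$ to $t^{-3/4}$. Formally, integrating \eqref{P} in $x_h$ shows that
$D$ is the Laplace transform of the total wall drag
$\int_{\R^2}\p_zu^c(t,x_h,0)\,dx_h$. Each frequency $\om\in(-1,1)$ of this force
radiates the waves with $\zeta/|\xi|=\om$. This is why the profile involves a
function of $\om$ and not finitely many moments.
\end{remark}

The proof has two main ingredients. The first is an $L^1$--$L^2$ estimate for
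the linearized flow. The usual bound $t^{-1/2}$ for the gradient of the
semigroup is false here (Remark \ref{grad}), and there is no explicit resolvent
when $R>0$. We test the equation with free-slip waves corrected so that they
vanish on the wall. The error is controlled by the dissipation. After changing
variables from $\zeta$ to $\om$, it is estimated by Plancherel's theorem in
time, as in Kato's smoothing theory \cite{Ka}. Fourier splitting \cite{Sc} then
gives the rate and the profile. The correctors are oscillating Ekman layers of
the type used in \cite{Ma,CDGG}; their thickening at $\om=\pm1$ was studied in
\cite{DS}. Comparison with a reflected whole-space solution, and the passage
from the spectral parameter to the vertical wave number, are also used in
\cite{JKRWZ} for non-resistive MHD, another half-space problem without a
spectral gap.

The second ingredient is an energy bound above $R_E$. The term $(u_3V',u)$ is
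absorbed by the dissipation except on a compact annulus of horizontal
frequencies, where (S) gives exponential decay. Such a division of frequencies
appears in \cite{Ro}. On the annulus the nonlinear term is needed only in
$L^2_tL^1_x$, so smallness of the energy alone suffices.

Section 2 treats the linearized problem. Section 3 derives the nonlinear decay
and the profile from an energy bound. Leray solutions are constructed in
Section 4. Section 5 proves the energy bound and both theorems.

\smallskip
\noindent{\bf Notations.} $L^2_\sigma$ and $H^1_{0,\sigma}$ are the usual
solenoidal spaces on $\Om$, complexified in the linear theory, and $\PP$ is the
Helmholtz projection. We write $\|\cdot\|$ for the $L^2$ norm on $\Om$ or on
$\R_+$, and $\|\cdot\|_q$ for the $L^q$ norm. The inner product on $\Om$ is
$(\cdot,\cdot)$, and $\lan v,\psi\ran=\int_0^\infty v\cdot\ov\psi\,dz$. A prime
is a $z$-derivative, $\wh f(\eta,z)=\int e^{-i\eta\cdot x_h}f\,dx_h$, and
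$\na_\eta=(i\eta,\p_z)$. Constants in $\lesssim$ may depend on $R$.

\section{The decay estimates of the linearized problem}

\subsection{The resolvent estimate at fixed horizontal frequency}
The Stokes operator $A=-\PP\Delta$ has domain $H^2\cap H^1_{0,\sigma}$
\cite{So}. The operator $Lu=Au+\PP(Ju+V\cdot\na u+u_3V')$ and its adjoint are
lower order perturbations of $A$. Hence $S(t)=e^{-tL}$ is analytic, and
$\|S(t)^*v\|_{H^j}\lesssim t^{-j/2}\|v\|$ for $j=1,2$ and $t\le1$. Agmon's
inequality $\|v\|_\infty^2\lesssim\|v\|_{H^1}\|v\|_{H^2}$ and duality give
\begin{equation}\label{short}
\|S(t)\PP f\|\lesssim t^{-3/4}\|f\|_1,\qquad 0<t\le1 .
\end{equation}
This defines $S(t)\PP$ on $L^1(\Om)$.

For $\eta\neq0$ let $X_\eta$ be the orthogonal complement of
$\na_\eta H^1(\R_+)$ in $L^2(\R_+)^3$, with projection $\PP_\eta$, and let
$Y_\eta=X_\eta\cap H^1_0$. Elements of $X_\eta$ satisfy $v_3'=-i\eta\cdot v_h$
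and $v_3(0)=0$. Let $L_\eta$ be the operator in $X_\eta$ defined by the form
\[
\mathfrak a_\eta(v,\psi)=\lan v',\psi'\ran+k^2\lan v,\psi\ran+\lan Jv+B_\eta v,\psi\ran,
\qquad B_\eta v=i(\eta\cdot V_h)v+v_3V',
\]
on $Y_\eta$. The horizontal Fourier transform of $S(t)\PP f$ is
$e^{-tL_\eta}\PP_\eta\wh f(\eta)$. Condition (S) says that no $L_\eta$ has an
eigenvalue with nonpositive real part.

For $v\in Y_\eta$ we have
\begin{equation}\label{pw}
|v(z)|\le z^{1/2}\|v'\|,\qquad |v_3(z)|\le kz^{3/2}\|v'\| .
\end{equation}
Thus $|\lan v_3V',v\ran|$ is bounded both by $Ck\|v'\|^2$ and by
$\|V'\|_\infty\|v\|^2$. We can therefore fix $0<k_0<1<k_1$ such that
\begin{equation}\label{absorb}
|\lan v_3V',v\ran|\le\tfrac12\big(\|v'\|^2+k^2\|v\|^2\big)
\quad\text{if }k\le k_0\text{ or }k\ge k_1 .
\end{equation}
For these $k$, the solutions $v(t)=e^{-tL_\eta}v(0)$ satisfy
\begin{equation}\label{fibE}
\frac d{dt}\|v\|^2+\|v'\|^2+k^2\|v\|^2\le0 .
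\end{equation}
Let $\Pi$ be the orthogonal projection onto the horizontal frequencies
$k_0\le k\le k_1$. It commutes with $\PP$ and $S(t)$.

\begin{proposition}\label{gap}
Condition {\rm(S)} holds if $R<R_E$. Under {\rm(S)} there is $\gamma>0$ such
that, for all $t>0$,
\[
\|S(t)v\|\lesssim\|v\|,\qquad \|\Pi S(t)v\|\lesssim e^{-\gamma t}\|v\|,\qquad
\|\Pi S(t)\PP f\|\lesssim t^{-3/4}e^{-\gamma t}\|f\|_1 .
\]
\end{proposition}

\begin{proof}
For $\psi\in Y_\eta$ and $\tilde\eta\ne0$, put
$\psi^{\tilde\eta}=\psi+|\tilde\eta|^{-2}\big((\eta-\tilde\eta)\cdot\psi_h\big)(\tilde\eta,0)$.
Then $\psi^{\tilde\eta}\in Y_{\tilde\eta}$, and $\psi^{\tilde\eta}\to\psi$ in
$H^1$ as $\tilde\eta\to\eta$. Apply the definition of $R_E$ to the real and
imaginary parts of the field with $\wh u(\tilde\eta)=g(\tilde\eta)\psi^{\tilde\eta}$,
and let $|g|^2$ concentrate at $\eta$. This gives
$\re\mathfrak a_\eta(\psi,\psi)\ge(1-R/R_E)(\|\psi'\|^2+k^2\|\psi\|^2)$, which
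proves the first claim.

Now assume (S). We claim that
\begin{equation}\label{res}
\|v\|\lesssim\|(\lam+L_\eta)v\|\qquad\text{for }\re\lam\ge0,\quad k_0\le k\le k_1 .
\end{equation}
Otherwise there are such $\lam_n,\eta_n$ and unit vectors $v_n$ with
$(\lam_n+L_{\eta_n})v_n\to0$. Pairing with $v_n$ shows that $\lam_n$ and
$\|v_n'\|$ are bounded, and that
\[
-\re\lan v_{n,3}V',v_n\ran\ge k_0^2-o(1).
\]
Along a subsequence, $\lam_n\to\lam$, $\eta_n\to\eta$, and $v_n\rightharpoonup v$
in $H^1_0$, with $v\in Y_\eta$. Since $V'$ decays, the last inequality passes to
the limit by Rellich's theorem, so $v\ne0$. Testing with $\psi^{\eta_n}$ gives
$(\lam+L_\eta)v=0$, contrary to (S).

Integrating in $\eta$, we obtain \eqref{res} for $L$ on $\Pi L^2_\sigma$. There
$\lam+L$ is invertible for large $\re\lam$, hence for all $\re\lam\ge0$ by
Neumann series. A semigroup on a Hilbert space whose generator has a bounded
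resolvent on the right half plane is exponentially stable
\cite[Theorem V.1.11]{EN}. This proves the second estimate. The first follows
from the second and \eqref{fibE}, and the third from the second and
\eqref{short}.
\end{proof}

\subsection{Solution formula at low frequency}
Define $\cF u(\xi)=\lan\wh u(\eta),\Phi_\xi\ran$. Pairings with $\cos\zeta z$
and $\sin\zeta z$ are understood as Fourier transforms in $L^2(d\zeta)$.

Let $\mathsf C(\zeta)$ be the cosine transform of $v_h$ and $\mathsf S(\zeta)$
the sine transform of $v_3$. Then $v\in X_\eta$ if and only if
$ik\,e\cdot\mathsf C+\zeta\mathsf S=0$. In that case
\[
\lan v,\Phi_\xi\ran=Je\cdot\mathsf C-i\om^{-1}e\cdot\mathsf C,\qquad
\om^{-2}|e\cdot\mathsf C|^2=|e\cdot\mathsf C|^2+|\mathsf S|^2 .
\]
The two terms of $\lan v,\Phi_\xi\ran$ are its even and odd parts in $\zeta$,
and they can be prescribed freely in $L^2$. Hence $\cF$ is unitary from
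$L^2_\sigma$ onto $L^2(\R^3,d\xi/4\pi^3)$, and
\begin{equation}\label{pars}
\|\na u\|^2=\frac1{4\pi^3}\int|\xi|^2|\cF u|^2d\xi\qquad\text{for }u\in H^1_{0,\sigma}.
\end{equation}

We now correct $\Phi_\xi$ so that it vanishes on the wall. Set
\[
\Psi_\xi=c\sin\zeta z-\mu\cos(\zeta z)\,e_3,\qquad
n_\pm=Je\pm ie,\qquad m_\pm=\sqrt{1\mp\om}\;e^{\mp i\pi/4},
\]
and define the Ekman layer $b=b_\xi$ by
\[
b_h(z)=\sum_\pm\frac{1\pm\om}2\,n_\pm e^{-m_\pm z},\qquad
b_3(z)=ik\int_z^\infty e\cdot b_h\,dy .
\]
Since $Jn_\pm=\pm in_\pm$, we have $b_h''+Jb_h=i\om b_h$ and $b_h(0)=c$. Also
$\re m_\pm\ge\mu/2$ and $|m_\pm|\le\sqrt2$. Therefore
\begin{equation}\label{bbd}
|b_h|\lesssim e^{-\mu z/2},\qquad |b_3|+|b_3''|\lesssim|\xi|\,e^{-\mu z/2}.
\end{equation}
The fields $\Phi_\xi$, $\Psi_\xi$ and $b_\xi$ are annihilated by
$\na_\eta\cdot$. So is
\begin{equation}\label{phi}
\varphi_\xi=\Phi_\xi-b_\xi-\mu^{-1}b_3(0)\Psi_\xi ,
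\end{equation}
and $\varphi_\xi(0)=0$. The coefficient of $\Psi_\xi$ is $O(\beta)$, where
\[
\beta=|\xi|/\mu=|\xi|^2/k .
\]
If $\beta\le1$, then $|\xi|\le1$ and $\|\varphi_\xi\|_\infty\lesssim1$.

\begin{proposition}\label{formula}
For each $\xi$ with $\beta\le1$ there is a linear functional $\ell_\xi$ on
$Y_\eta$ such that
\begin{equation}\label{ell}
|\ell_\xi(v)|\lesssim\beta\mu^{1/2}\|v'\| ,
\end{equation}
and such that the following holds. If $g\in L^1\cap L^2(\R_+)$ and
$v(t)=e^{-tL_\eta}\PP_\eta g$, then for every $t>0$ and almost every $\zeta$
with $\beta\le1$,
\begin{equation}\label{rep}
\lan v(t),\varphi_\xi\ran=e^{-t\Lam}\lan g,\varphi_\xi\ran-\int_0^te^{-(t-s)\Lam}\ell_\xi(v(s))\,ds .
\end{equation}
\end{proposition}

\begin{proof}
A direct computation gives
$J\Phi_\xi=i\om\Phi_\xi+\na_\eta(i\mu^2k^{-1}\cos\zeta z)$. The same identity
holds for $\Psi_\xi$, with $\sin$ in place of $\cos$. Consequently
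\begin{equation}\label{quasi}
-\varphi_\xi''+k^2\varphi_\xi-J\varphi_\xi=\ov\Lam\varphi_\xi+\na_\eta q_\xi+\rho_\xi,\qquad
\rho_\xi=\big(\zeta^2b_h,\ b_3''+(\zeta^2-i\om)b_3\big),
\end{equation}
where $q_\xi$ is a combination of $\cos\zeta z$ and $\sin\zeta z$. Put
$\ell_\xi(v)=\lan v,\rho_\xi\ran+\lan B_\eta v,\varphi_\xi\ran$. By \eqref{pw},
\eqref{bbd} and the exponential decay of $V$,
\[
|\ell_\xi(v)|\lesssim\big(\zeta^2\mu^{-3/2}+k|\xi|\mu^{-5/2}+k\big)\|v'\|
\lesssim\big(\beta^2\mu^{1/2}+\beta\mu^2\big)\|v'\| .
\]
This proves \eqref{ell}.

Fix $\eta$, and let $I$ be the compact interval of $\zeta$ on which
$\beta\le1$. On $I$ we have $\mu\ge k$. For $h\in L^2(I)$, the wave packet
$\psi=\int_Ih\varphi_\xi\,d\zeta$ lies in $Y_\eta\cap H^2$, and
$\int_Ihq_\xi\,d\zeta$ lies in $H^1$. By \eqref{quasi},
\[
\mathfrak a_\eta(v,\psi)=\int_I\ov h\,\big(\Lam\lan v,\varphi_\xi\ran+\ell_\xi(v)\big)\,d\zeta ,
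\qquad \lan\PP_\eta g,\psi\ran=\lan g,\psi\ran .
\]
Since $h$ is arbitrary, $y(t)=\lan v(t),\varphi_\xi\ran$ solves
$\p_ty+\Lam y=-\ell_\xi(v)$ in $L^2(I)$, with $y(0)=\lan g,\varphi_\xi\ran$.
This is \eqref{rep}.
\end{proof}

\subsection{The decay rate and the profile of the linear part}
For $f\in L^1(\Om)$ set
\begin{equation}\label{af}
a_f(\xi)=\int_\Om f_h(x)\cdot\ov{\big(c-b_h(z)\big)}\,dx .
\end{equation}
This function is homogeneous of degree zero in $\xi$, and $|a_f|\lesssim\|f\|_1$.

\begin{proposition}\label{lin}
Assume {\rm(S)}. Then
\begin{equation}\label{LqL2}
\|S(t)\PP f\|\lesssim t^{-\frac32(\frac1q-\frac12)}\|f\|_q,\qquad 1\le q\le2,\quad t>0 .
\end{equation}
Moreover, for every $f\in L^1(\Om)$,
\begin{equation}\label{linprof}
\lim_{t\to\infty}t^{3/4}\big\|\cF S(t)\PP f-e^{-t\Lam}a_f\big\|_{L^2(\R^3)}=0 .
\end{equation}
\end{proposition}

\begin{proof}
By interpolation it suffices to prove \eqref{LqL2} for $q=1$. By density, in
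both statements we may take $f\in L^1\cap L^2$ with $\|f\|_1\le1$. Let
$u(t)=S(t)\PP f$ and $v(t)=\wh u(t,\eta)$. Note that
$\|\wh f(\eta)\|_{L^1(\R_+)}\le1$ for all $\eta$.

\step1 Bounds for $k\le k_0$.

The operator $L_\eta$ is a uniformly bounded perturbation of the self-adjoint
operator with form $\|v'\|^2$. So $\p_ze^{-sL_\eta}$ and $\p_ze^{-sL_\eta^*}$
have norm $O(s^{-1/2})$ for $s\le1$. The inequality
$\|\psi\|_\infty^2\le2\|\psi\|\|\psi'\|$ and duality give
$\|v(s)\|\lesssim s^{-1/4}$ for $s\le1$. With \eqref{fibE} we obtain, uniformly
in $k\le k_0$,
\begin{equation}\label{fib}
\|v'(s)\|\lesssim s^{-3/4}\quad(0<s\le1),\qquad
\sup_{s\ge1}\|v(s)\|^2+\int_1^\infty\|v'\|^2ds\lesssim1 .
\end{equation}

\step2 Comparison on a shrinking ball.

Fix $N\ge2$. For $t\ge N/k_0^2$ put $r=(N/t)^{1/2}\le k_0$ and
$Q=\{|\xi|\le r,\ k\ge r^2\}$. On $Q$ we have $\beta\le r^2/k\le1$. We claim that
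\begin{equation}\label{comp}
\int_{|\xi|\le r}\big|\cF u(t)-\mathbf 1_Q\,e^{-t\Lam}\lan\wh f(\eta),\varphi_\xi\ran\big|^2d\xi
\le C_Nr^4+C\int_{r^2\le k\le r}\frac{r^2}k\|v(t)\|^2d\eta .
\end{equation}
The region $k<r^2$ contributes $O(r^4)$, by Plancherel's theorem in $\zeta$ and
\eqref{fib}. On $Q$, formula \eqref{phi} gives
\[
|\cF u(t)-\lan v(t),\varphi_\xi\ran|\lesssim|\lan v(t),b_\xi\ran|+\beta|\lan v(t),\Psi_\xi\ran| .
\]
Here $\|b_\xi\|^2\lesssim\mu^{-1}\le r/k$, $\beta^2\le r^2/k$, and
$\int_\R|\lan v,\Psi_\xi\ran|^2d\zeta\lesssim\|v\|^2$. These two terms therefore
produce the last integral in \eqref{comp}.

It remains to estimate the time integral in \eqref{rep}. By \eqref{ell} and
\eqref{fib}, the part $0<s<1$ contributes at most
\[
C\int_Q\beta^2\mu\,d\xi=C\int_Q|\xi|^2\mu^{-1}d\xi\lesssim r^5 .
\]
For the part $1<s<t$, we expand $e^{s|\xi|^2}$ in a power series and use
$t|\xi|^2\le N$. Since $\ell_\xi$ is linear,
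\[
\Big|\int_1^te^{-(t-s)\Lam}\ell_\xi(v(s))ds\Big|\lesssim\beta\mu^{1/2}G(\om),\qquad
G(\om)=\sum_{n\ge0}\frac{N^n}{n!}\Big\|\int_1^te^{i\om s}\Big(\frac st\Big)^nv'(s)\,ds\Big\| .
\]
The function $G$ depends on $\zeta$ only through $\om$. By \eqref{fib} and
Plancherel's theorem in time for $L^2(\R_+)$-valued functions,
$\|G\|_{L^2(\R)}\lesssim e^N$. For fixed $\eta$ the map $\zeta\mapsto\om$ is
increasing, with $d\zeta=|\xi|\mu^{-2}d\om$. Thus
$\beta^2\mu\,d\zeta=\beta^3d\om$, and
\[
\int_Q\beta^2\mu\,G(\om)^2d\xi\lesssim e^{2N}\int_{k\ge r^2}\Big(\frac{r^2}k\Big)^3d\eta\lesssim e^{2N}r^4 .
\]
This proves \eqref{comp}.

\step3 Fourier splitting.

Let $u^\flat$ be the part of $u$ with $k<k_0$. For $t\geq1$ the remainder
$u-u^\flat$ decays exponentially, by \eqref{short}, \eqref{fibE} and
Proposition \ref{gap}. By \eqref{fibE} and \eqref{pars},
\begin{equation}\label{split}
\frac d{dt}\big(t^N\|u^\flat\|^2\big)\le\frac{Nt^{N-1}}{4\pi^3}\int_{|\xi|\le r}|\cF u(t)|^2d\xi,
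\qquad t\ge N/k_0^2 .
\end{equation}
Take $N=2$. By \eqref{comp}, \eqref{fib} and $\|\varphi_\xi\|_\infty\lesssim1$,
the integral is $O(r^3)=O(t^{-3/2})$. Integrating \eqref{split} and using
\eqref{short} for bounded times, we find $\|u(t)\|^2\lesssim t^{-3/2}$. This
proves \eqref{LqL2}.

\step4 The profile.

Split the last integral in \eqref{comp} at $k=\delta r$. It is at most
$C(\delta r^3+\delta^{-1}r\|u(t)\|^2)$ for every $\delta>0$, so it is
$o(t^{-3/2})$ by Step 3.

Next fix $\xi$ with $k>0$ and let $t\to\infty$. Then
$\wh f(\eta/\sqrt t)\to\wh f(0)$ in $L^1(\R_+)$, and
$\varphi_{\xi/\sqrt t}\to c-b_h$ pointwise and boundedly. Hence
$\lan\wh f(\eta/\sqrt t),\varphi_{\xi/\sqrt t}\ran\to a_f(\xi)$. By \eqref{comp}
and dominated convergence, for every $N$,
\[
F_t(\xi):=e^{it\om}\cF u(t,\xi/\sqrt t)\ \longrightarrow\ F(\xi):=e^{-|\xi|^2}a_f(\xi)
\quad\text{in }L^2(|\xi|\le\sqrt N).
\]
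We have $\|F_t\|^2_{L^2}=4\pi^3t^{3/2}\|u(t)\|^2$. Inserting the local
convergence into \eqref{split} and integrating, we get
\[
\limsup_{t\to\infty}\|F_t\|_{L^2}^2\le\frac N{N-3/2}\|F\|_{L^2}^2 .
\]
Let $N\to\infty$. The resulting bound and the local convergence imply that
$F_t\to F$ in $L^2(\R^3)$, which is \eqref{linprof}.
\end{proof}

\begin{remark}\label{grad}
Let $R=0$ and $f=\p_zg\,e_1$, where $0\le g\in C_c^\infty(\Om)$ and $g\ne0$.
Then $a_f\not\equiv0$. Let $\Pi_t$ be the projection onto $k\le t^{-1/2}$. By
\eqref{linprof} and duality, for large $t$,
\[
t^{-3/4}\lesssim\|\Pi_tS(t)\PP f\|\le\|\na S(t)^*\|_{L^2\to L^2}\|\Pi_tg\|
\lesssim t^{-1/2}\|\na S(t)^*\|_{L^2\to L^2}.
\]
The reflection $x_2\mapsto-x_2$ conjugates $S(t)^*$ to $S(t)$. Therefore
$\|\na S(t)\|_{L^2\to L^2}\gtrsim t^{-1/4}$.
\end{remark}

\section{The decay rate and the profile of the nonlinear system}

Let $u$ be a Leray solution and put $f=u\cdot\na u$. Then
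$\|f\|_1\le\|u\|\|\na u\|$, so $f\in L^2_{loc}([0,\infty);L^1)$. Since
$D(A)\subset L^\infty$, the weak formulation extends by density to test fields
in $H^1_tL^2_\sigma\cap L^2_tD(A)$. Testing with $S(t-\tau)^*v$, $v\in D(A)$,
and using \eqref{short}, we obtain for every $s\ge0$ and almost every $t>s$
\begin{equation}\label{duh}
u(t)=S(t-s)u(s)-\int_s^tS(t-\tau)\PP f(\tau)\,d\tau .
\end{equation}

\begin{proposition}\label{nonlin}
Assume {\rm(S)}, and suppose that for all admissible $s$ and all $t\ge s$,
\begin{equation}\label{K}
\|u(t)\|^2+\int_s^t\|\na u\|^2d\tau\le K\|u(s)\|^2 .
\end{equation}
Then $\|u(t)\|\to0$. If $u_0\in L^q$ with $1\le q<2$, then
$\|u(t)\|\lesssim(1+t)^{-\alpha}$, where $\alpha=\frac32(\frac1q-\frac12)$. If
$q=1$, then $f\in L^1((0,\infty)\times\Om)$ and
\begin{equation}\label{nlprof}
\big\|\cF u(t)-e^{-t\Lam}a\big\|_{L^2(\R^3)}=o(t^{-3/4}),\qquad
a=a_{u_0}-\int_0^\infty e^{i\om s}a_{f(s)}\,ds .
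\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $K$, $q$ and $u_0$.

\step1 The decay rate.

We average in time, following \cite{BM}. By \eqref{K},
$t\|u(t)\|\lesssim\int_0^t\|u(s)\|ds$. With \eqref{duh} and \eqref{LqL2} this
gives
\begin{equation}\label{avg}
\|u(t)\|\lesssim\frac1t\int_0^t\|S(s)u_0\|ds+t^{-3/4}Z(t),\qquad
Z(t)=\int_0^t\|u\|\|\na u\|\,ds .
\end{equation}
By \eqref{K}, $Z(t)\lesssim t^{1/2}$. Also $S(s)u_0\to0$, because $S(s)$ is
bounded and $L^1\cap L^2_\sigma$ is dense in $L^2_\sigma$. Hence $\|u(t)\|\to0$.

Now let $u_0\in L^q$. The first term in \eqref{avg} is $O(t^{-\alpha})$.
Whenever $\|u(t)\|\lesssim(1+t)^{-\kappa}$ with $\kappa>0$, \eqref{K} gives
\begin{equation}\label{tail}
\int_T^\infty\|\na u\|^2ds\lesssim T^{-2\kappa},\qquad
Z(2T)-Z(T)\lesssim T^{\frac12-2\kappa}\qquad(T\ge1).
\end{equation}
By \eqref{avg} we can take $\kappa=\min(\alpha,\frac14)$, which settles the case
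$\alpha\le\frac14$. If $\alpha>\frac14$, then \eqref{tail} gives
$Z(t)\lesssim\log(2+t)$, so we can take $\kappa=\min(\alpha,\frac12)>\frac14$.
Then $Z$ is bounded, and \eqref{avg} gives $\kappa=\alpha$. In particular
$f\in L^1_tL^1_x$ when $q=1$.

\step2 Comparison with the linear flow near time $t$.

Let $q=1$ and let $t$ be large. By \eqref{tail} there is an admissible
$s\in[t-2,t-1]$ such that $\|u(s)\|_{H^1}\lesssim t^{-3/4}$ and such that
\eqref{duh} holds between the times $0$ and $s$. Put $y(\tau)=S(\tau-s)u(s)$.
Then $y$ is an allowed test field on $(s,t)$, and
$\|y\|_{L^2(s,t;H^2)}\lesssim t^{-3/4}$.

As in \cite{Wi}, add \eqref{SEI} to the energy identity for $y$ and subtract
twice the identity for $(u,y)$. For $w=u-y$ and $s\le t'\le t$ we obtain
\[
\|w(t')\|^2+2\int_s^{t'}\|\na w\|^2d\tau\le-2\int_s^{t'}(w_3V',w)\,d\tau+2\int_s^{t'}(f,y)\,d\tau .
\]
The last integral is at most
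$\sup_{[s,t]}\|u\|\,\|\na u\|_{L^2(s,t;L^2)}\|y\|_{L^2(s,t;L^\infty)}\lesssim t^{-9/4}$.
By Gronwall's lemma, $\|w(t)\|\lesssim t^{-9/8}$. Thus
\[
u(t)=S(t)u_0-\int_0^sS(t-\tau)\PP f(\tau)\,d\tau+O(t^{-9/8})\qquad\text{in }L^2 .
\]

\step3 The profile.

We have $t-s\ge1$ and $\|f\|_{L^2(t/2,t;L^1)}\lesssim t^{-3/2}$. By
\eqref{LqL2} and the Cauchy--Schwarz inequality, the part $t/2<\tau<s$ of the
last integral is $O(t^{-3/2})$. For almost every fixed $\tau$, \eqref{linprof}
implies
\[
t^{3/4}\big\|\cF S(t-\tau)\PP f(\tau)-e^{-t\Lam}e^{i\om\tau}a_{f(\tau)}\big\|_{L^2(\R^3)}\to0,
\]
since $\|e^{-(t-\tau)|\xi|^2}-e^{-t|\xi|^2}\|_{L^2(\R^3)}=o(t^{-3/4})$. For
$\tau\le t/2$ the left side is bounded by $C\|f(\tau)\|_1$, which is integrable.
Dominated convergence, together with \eqref{linprof} for $u_0$, proves
\eqref{nlprof}.
\end{proof}

\section{Existence of Leray solutions}

The only point needing care is \eqref{SEI} for $s>0$. We adapt the localization
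argument of Miyakawa and Sohr \cite{MS}.

\begin{proposition}\label{exist}
For every $R\ge0$ and $u_0\in L^2_\sigma$, system \eqref{P} has a Leray solution.
\end{proposition}

\begin{proof}
Let $M_n=(1+A/n)^{-1}$. Since $M_n$ maps $L^2_\sigma$ into
$L^\infty\cap L^2_\sigma$, the problem
\[
\p_tu_n+Lu_n+\PP(M_nu_n\cdot\na u_n)=0,\qquad u_n(0)=u_0,
\]
has a global solution, strong for $t>0$, which satisfies \eqref{SEI} with
equality. For each $T$, the sequence $u_n$ is bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and is weakly equicontinuous in $L^2$. By
the standard compactness argument \cite[Chapter V]{So}, a subsequence converges
to a weak solution $u$, in $C_w([0,T];L^2)$ and strongly in $L^2$ on bounded
subsets of $(0,T)\times\Om$. Weak equicontinuity and
$\|u_n(t)\|\le e^{Ct}\|u_0\|$ also give
\begin{equation}\label{init}
\lim_{\delta\to0}\ \sup_n\ \sup_{t\le\delta}\|u_n(t)-u_0\|=0 .
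\end{equation}

We use maximal regularity for the Stokes system on $\Om$ with zero initial and
boundary values: for $1<p,q<\infty$, the $L^p(0,T;L^q)$ norm of the pressure
gradient is bounded by that of the force \cite{GS}. The term
$M_nu_n\cdot\na u_n$ is bounded in $L^{4/3}_tL^{6/5}_x$. The linear lower order
terms are bounded in $L^2_tL^2_x$. The pressure gradient of $e^{-tA}u_0$ lies in
$L^2(\delta,T;L^2)$ for each $\delta>0$. By Sobolev's inequality, the pressure
can thus be written as $p_n=p_n^1+p_n^2$, with $p^1_n$ bounded in
$L^{4/3}(0,T;L^2)$ and $p_n^2$ bounded in $L^2(\delta,T;L^6)$.

Let $\chi(x)=\theta(\log|x|/\log\rho)$, where $\theta$ is smooth and
nondecreasing, $\theta=0$ on $(-\infty,1]$, and $\theta=1$ on $[2,\infty)$. Then
$\|\na\chi\|_\infty+\|\na\chi\|_3\to0$ as $\rho\to\infty$. Multiply the equation
with pressure by $\chi u_n$. We bound $\int p_n^2\,u_n\cdot\na\chi$ by
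$\|p_n^2\|_6\|u_n\|\|\na\chi\|_3$, and the other terms containing $\na\chi$ by
means of $\|\na\chi\|_\infty$. For $\delta\le t\le T$ this yields
\[
\int\chi|u_n(t)|^2\le\int\chi|u_n(\delta)|^2+2\|V'\|_\infty\int_\delta^t\!\!\int\chi|u_n|^2
+C_{\delta,T}\big(\|\na\chi\|_\infty+\|\na\chi\|_3\big).
\]
Apply Gronwall's lemma and \eqref{init}, and let first $\rho\to\infty$ and then
$\delta\to0$. We find that $\sup_{n}\sup_{t\le T}\int\chi|u_n|^2\to0$ as
$\rho\to\infty$.

Hence $u_n\to u$ in $L^2((0,T)\times\Om)$. Along a diagonal subsequence,
$u_n(s)\to u(s)$ in $L^2$ for almost every $s>0$, and this is trivial for $s=0$.
For these $s$ the energy equality passes to the limit and gives \eqref{SEI}.
\end{proof}

\section{Uniform energy estimate}

\begin{proposition}\label{energy}
Assume {\rm(S)}. There are $\varepsilon\in(0,\infty]$ and $K\ge1$ such that every
Leray solution with $\|u_0\|<\varepsilon$ satisfies \eqref{K}. If $R<R_E$, one
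can take $\varepsilon=\infty$.
\end{proposition}

\begin{proof}
If $R<R_E$, then \eqref{SEI} gives \eqref{K} with $K=(1-R/R_E)^{-1}$.

In general, \eqref{absorb} implies
$|(u_3V',u)|\le\frac12\|\na u\|^2+\|V'\|_\infty\|\Pi u\|^2$. Fix an admissible
$s$, and put $E=\|u(s)\|^2$ and $H(t)=\int_s^t\|\Pi u\|^2d\tau$. By \eqref{SEI},
\begin{equation}\label{E1}
\|u(t)\|^2+\int_s^t\|\na u\|^2d\tau\le E+2\|V'\|_\infty H(t).
\end{equation}
Apply $\Pi$ to \eqref{duh}. The kernel $t^{-3/4}e^{-\gamma t}$ of Proposition
\ref{gap} is integrable, so Young's inequality and \eqref{E1} give
\[
H(t)\le CE+C\int_s^t\|u\|^2\|\na u\|^2d\tau\le C_1E+C_1\big(E+H(t)\big)^2 .
\]
The function $H$ is continuous and $H(s)=0$. If $0<E<E_0:=(1+2C_1)^{-2}$, this
inequality excludes the value $H(t)=2C_1E$. So $H<2C_1E$ for all $t\ge s$. If
$E=0$, then $u$ vanishes after time $s$, by \eqref{SEI} and Gronwall's lemma.

Thus \eqref{K} holds with $K=1+4C_1\|V'\|_\infty$ at every admissible $s$ with
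$\|u(s)\|^2<E_0$. Take $\varepsilon^2=E_0/K$. The case $s=0$ then shows that
$\|u(s)\|^2<E_0$ for all $s$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Combine Propositions \ref{gap}, \ref{exist}, \ref{energy} and \ref{nonlin}.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
(i) Let $g$ be a real integrable field with $\int_\Om g_h\,dx=0$. We have
$g_h\cdot\ov{n_+}=-ie^{-i\vartheta}g^c$ and
$g_h\cdot\ov{n_-}=ie^{i\vartheta}\ov{g^c}$, while $\ov{m_+}=\sigma(-i\om)$ and
$m_-=\sigma(i\om)$. So \eqref{af} becomes
\[
a_g=\frac i2\Big[(1+\om)e^{-i\vartheta}\int_\Om e^{-\sigma(-i\om)z}g^c\,dx
-(1-\om)e^{i\vartheta}\,\ov{\int_\Om e^{-\sigma(i\om)z}g^c\,dx}\,\Big].
\]
This applies to $g=u(s)\cdot\na u(s)$, whose components are divergences of
$W^{1,1}_0$ fields. It also applies to $g=u_0$: test $u_0$ with
$\na(x_j\theta_0(x/\rho))$, where $j=1,2$ and $\theta_0$ is a cutoff equal to one
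near the origin, and let $\rho\to\infty$.

Hence the amplitude in \eqref{nlprof} is \eqref{a}. Since $\cF$ is unitary,
$\|u(t)-W(t)\|=o(t^{-3/4})$. The surface measure on $S^2$ is
$d\vartheta\,d\om$, and the cross term in $|a|^2$ has zero mean in $\vartheta$.
Therefore
\[
\|W(t)\|^2=\frac{t^{-3/2}}{4\pi^3}\int_0^\infty r^2e^{-2r^2}dr\cdot
\pi\int_{-1}^1(1+\om)^2|D(-i\om)|^2d\om .
\]
The radial integral equals $\sqrt\pi/(8\sqrt2)$, and \eqref{lim} follows.

(ii) The function $D$ is continuous for $\re\lam\ge0$ and holomorphic for
$\re\lam>0$. If the limit \eqref{lim} is zero, then $D$ vanishes on the boundary
segment $[-i,i]$. By Schwarz reflection, $D\equiv0$.

For $\lam>0$ we have $(\re\sigma)^2\ge|\sigma|^2/2$. Integration by parts and
\eqref{hardy} give
\[
\Big|\int_\Om e^{-\sigma z}(u\cdot\na u)^c\,dx\Big|
=\Big|\sigma\int_\Om e^{-\sigma z}u_3u^c\,dx\Big|
\le\frac{|\sigma|\,\|\na u\|^2}{2\sqrt2\,(\re\sigma)^2}\le\frac{\|\na u\|^2}{|\sigma|}.
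\]
By \eqref{D} and \eqref{K},
\[
\Big|\sigma D(\lam)-\sigma\int_\Om e^{-\sigma z}u_0^c\,dx\Big|\le K\|u_0\|^2 .
\]
So \eqref{crit} implies $D\not\equiv0$.

Condition \eqref{crit} is open in $L^1\cap L^2_\sigma$, because its left side is
a supremum of continuous functionals. If $\int u_{0,h}\,dx_h\not\equiv0$, the
left side is nonzero by uniqueness of the Laplace transform. It is homogeneous
of degree one and the right side is quadratic, so small multiples of $u_0$
satisfy \eqref{crit}.

Finally we prove density. Suppose that $u_0$ violates \eqref{crit}. Choose
$\phi\in C_c^\infty(\R^2)$ with $\int\phi=1$, and $\psi\in C_c^\infty(0,\infty)$
with $\int_0^\infty e^{-y}\psi\,dy>2K\|u_0\|^2$. The solenoidal fields
\[
v_\delta=\big(\phi(x_h)\psi'(z/\delta),\ 0,\ -\delta\,\p_1\phi(x_h)\psi(z/\delta)\big)
\]
tend to zero in $L^1\cap L^2$ as $\delta\to0$. For $\lam=\delta^{-2}$ we have
$\sigma\delta\to1$, and so
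\[
\sigma\int_\Om e^{-\sigma z}v_\delta^c\,dx
=\sigma\delta\int_0^\infty e^{-\sigma\delta y}\psi'(y)\,dy
\ \longrightarrow\ \int_0^\infty e^{-y}\psi\,dy .
\]
Therefore $u_0+v_\delta$ satisfies \eqref{crit} for small $\delta$.
\hfill$\square$

\end{document}
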